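# Threshold Policies are Optimal when Queues are Long or Servers are Slow

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the servers of a queue work at different speeds, it can pay to leave a slow server idle while jobs wait. For two exponential servers, Lin and Kumar proved in 1984 that the slow server should be used exactly when the queue exceeds a threshold. The same structure is conjectured for any number $K$ of servers, with a threshold for each set of busy servers.

We prove that this conjecture holds, for all service rates and all stable arrival rates, at every queue length above $CK^3\log^5K$, where $C$ is an absolute constant. It also holds at every queue length for each server whose share of the total capacity is at most $1/(CK^6\log^8K)$. The proof shows that the advantage of keeping a server idle is given by an optimal stopping problem for a single $M/M/1$ queue, up to an error that depends only on $K$. The same problem locates the thresholds. The conjecture remains open for servers of intermediate speed at short queue lengths.

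*Subject classifications:* Queues: optimization; Dynamic programming: Markov.

## 1. Introduction.

Deciding when to use a slow resource is a basic problem in the control of call centers, computer systems and communication links. A job that is sent to a slow server starts at once, but it cannot move if a faster server becomes free. The server is also unavailable until the job finishes, although it may be needed more urgently in the meantime.

The standard model of this trade-off is the *slow-server problem*. Jobs arrive as a Poisson process to one queue with $K$ exponential servers, assignments are nonpreemptive, and the aim is to minimize the mean time in the system. Weber [15] states the natural conjecture as follows. If it is optimal to assign a job to the fastest idle server when $q$ jobs wait, then it is also optimal when $q+1$ jobs wait and the same servers are busy.

The difficulty is that the decisions for different servers interact. Weber showed that the decision for one server can depend on which *slower* servers are busy. The known proofs propagate convexity inequalities for the value function, and no suitable family of inequalities is known for general $K$. *The goal of this paper is to prove the threshold property for arbitrarily many servers by bounding this interaction, without determining its sign.*

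### 1.1. Contributions of this paper.

*The marginal cost of a job (Section 3).* We compare the system with the pooled $M/M/1$ queue, in which one server has the whole capacity. The cost of one extra job agrees in the two systems up to the cost of $O(K^2\log^2K)$ places in the queue (Theorem 1). The bound is uniform in the state, the rates and the load.

*The value of an idle server (Section 4).* An idle server is an option to remove a job from the queue at a later time. We show that, within the same error, this option can be valued in the pooled queue, ignoring the states of the other servers (Theorem 2).

*Threshold structure (Section 5).* We prove the conjecture at all queue lengths above a polynomial in $K$, and at all queue lengths for sufficiently slow servers (Theorem 3). In particular, it holds in full for systems with identical fast servers and sufficiently slow other servers, at every load and for arbitrary ratios among the slow rates. We also determine the thresholds of the slow servers up to a square-root error (Theorem 4).

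These results do not settle the whole conjecture. They confine any counterexample to a range of queue lengths and speeds that depends only on $K$.

### 1.2. Related work.

The two-server problem was posed by Larsen and Agrawala [7] and solved by Lin and Kumar [8]. Walrand [13] and Koole [5] gave simpler proofs. For general $K$, threshold policies are known to be optimal when there are no arrivals [1], when the arrival rate is small [10], and in a variant with an unlimited supply of secondary jobs [4]. In the many-server regime studied by Armony [2], using the fastest idle server without waiting is asymptotically optimal.

Proofs of the general conjecture were proposed by Rykov [11] and by Luh and Viniotis [9]. De Véricourt and Zhou [3] showed that the existing arguments were incomplete, and Koole [6] restated the problem as open. The closest result to ours is that of Wang et al. [14], who prove the conjecture for one fast server and two identical slow servers by propagating six inequalities through value iteration. Their theorem covers all queue lengths in that three-server system. Ours covers every $K$ and every set of rates, outside a bounded range of queue lengths.

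Several of our tools are standard. These include the vanishing discount method [12], the couplings behind the fastest-idle-server rule (see [13, 15]), and comparison with the pooled queue. Valuing each resource separately against a common price is in the spirit of Whittle's relaxation [16]. Here the error of that separation is bounded uniformly, which lets us deduce an exact property of the optimal policy.

## 2. A model for the slow-server problem.

### 2.1. Model and notation.

There are $K\ge2$ servers with rates $\mu_1\ge\dots\ge\mu_K>0$. We choose the time unit so that $\sum_k\mu_k=1$. Jobs arrive at rate $\lambda\in(0,1)$, and $\Delta=1-\lambda$. A policy may assign a waiting job to an idle server at any time, and the job stays there until it finishes. We minimize the long-run average number of jobs in the system. By Little's law, this minimizes the mean time in the system.

A state is $x=(q,S)$, where $q$ is the number of waiting jobs and $S$ is the set of busy servers. Its *level* is $n(x)=q+|S|$. We write $x\pm e_0$ for adding or removing a waiting job, and $x\pm e_k$ for adding or removing a job at server $k$. An assignment to server $k$ takes $x$ to $x-e_0+e_k$ and preserves the level. With $\mu(S)=\sum_{l\in S}\mu_l$, the generator in the absence of assignments is
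$$Lf(x)=\lambda\,[f(x+e_0)-f(x)]+\sum_{l\in S}\mu_l\,[f(x-e_l)-f(x)].$$

The natural scale of queue lengths for server $k$ turns out to be
$$b_k=\mu_k^{-1/2}+\Delta/\mu_k\ \ge 1 .$$
Considering the cases $\Delta\le\sqrt{\mu_k}$ and $\Delta>\sqrt{\mu_k}$ separately gives
$$\mu_kb_k^2\ge1+\Delta b_k,\qquad \mu_k\min(b_k,1/\Delta)\le2\sqrt{\mu_k},\qquad \mu_kb_k\min(b_k,1/\Delta)\le4. \tag{1}$$
Throughout, $C$ denotes an absolute constant that may change from line to line. All proofs are in the Technical Appendix.

### 2.2. The optimality equation.

We work with the relative value function multiplied by $\Delta$, which we call $v$. For a state $z$ and a server $k$ that is idle in $z$, put
$$p(z)=v(z+e_0)-v(z),\qquad r_k(z)=v(z+e_k)-v(z),\qquad d_k(z)=r_k(z)-p(z).$$
Thus $p$ is the cost of an extra job in the queue, $r_k$ is its cost at server $k$, and $d_k$ is the advantage of not assigning it.

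**Lemma 1.** *There are a constant $g$ and a function $v\ge0$ of at most quadratic growth such that, at every state $x$,*
$$Q(x):=\Delta\,(n(x)-g)+Lv(x)\ge0,\qquad v(x-e_0+e_k)\ge v(x)\ \text{ for each feasible assignment},$$
*and at least one of these inequalities is an equality. Moreover:*

(a) *$p(z)\ge(n(z)+1-K)^+$.*

(b) *$r_j(z)\le r_k(z)$ if $j<k$ are both idle in $z$.*

(c) *$d_j\equiv0$ if $\mu_j=\mu_1$.*

*A stationary policy is optimal if it makes only assignments that preserve $v$ and stops assigning only where $Q=0$.*

Call an assignment *tight* if it preserves $v$. We have $d_k\ge0$, and the assignment to $k$ is tight at $z+e_0$ exactly when $d_k(z)=0$. Call a state *waiting* if it has no tight assignment. At such a state $Q=0$.

By (b), if any assignment is tight, then so is the assignment to the fastest idle server, with ties broken by index. Let $\pi^\star$ be the policy that assigns to the fastest idle server for as long as this is tight. It is optimal, and it is the policy that we study.

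The next lemma contains all that we need about the dynamics.

**Lemma 2.** *Let $k$ be idle in $z$. When $l$ is idle and the queue of $z$ is nonempty, write $z^l=z-e_0+e_l$.*

(a) *If $z$ is waiting, then $\Delta+Lp(z)\ge0$ and $\Delta+Lr_k(z)\ge\mu_kr_k(z)$.*

(b) *If the assignment to $l$ is tight at $z$, then $p(z)\le p(z^l)$ and $r_l(z)=p(z^l)$. If $l\ne k$, then also $r_k(z)\le r_k(z^l)$.*

(c) *If $z+e_k$ is waiting, then $\Delta+Lr_k(z)\le\mu_kr_k(z)$. If the assignment to $l$ is tight at $z+e_k$, then $r_k(z)\ge r_k(z^l)$.*

(d) *If $z+e_0$ is waiting, then $Ld_k(z)\ge\mu_kr_k(z)$. If the assignment to $l\ne k$ is tight at $z+e_0$ and the queue of $z$ is nonempty, then $d_k(z)\le d_k(z^l)$.*

*The statements about $p$ alone also hold when no server is idle.*

## 3. The marginal cost of a job.

In the pooled $M/M/1$ queue, the analogue of $p$ at level $n$ is exactly $n+1$. Lemma 1(a) is a matching lower bound for our system. An upper bound is harder, because a policy that leaves servers idle makes jobs more costly. We must therefore bound the idleness of the optimal policy at the same time.

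Let $m_k$ be the least integer $m\ge K$ such that $d_k(z)=0$ whenever $n(z)\ge m$. Above level $m_k$, an assignment to $k$ is tight whenever $k$ is idle. Hence
$$\text{every waiting state in which $k$ is idle has level at most $m_k$.} \tag{2}$$
Define
$$U=\max\Big\{K,\ \sup_z\,[p(z)-n(z)]\Big\},\qquad \Lambda=2\log_2(30U).$$

**Lemma 3.** *Each $m_k$ is finite, and $p(z)-n(z)$ is constant at all sufficiently high levels. In particular $U<\infty$. Furthermore, $m_k\le K+\Lambda b_k$.*

The bound on $m_k$ depends on $U$ only through its logarithm. This lets us close the argument and bound $U$ itself.

**Theorem 1.** *For all rates and all $\lambda<1$, we have $U\le CK^2\log^2K$, and so $\Lambda\le C\log K$. Consequently,*
$$n(z)+1-K\ \le\ p(z)\ \le\ n(z)+CK^2\log^2K,\qquad m_k\le K+Cb_k\log K .$$

## 4. The value of an idle server.

Fix a server $j$, and write $\mu=\mu_j$ and $b=b_j$. Let $Y$ be the pooled queue, with arrival rate $\lambda$ and service rate $1$. Its generator is
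$$Af(n)=\lambda\,[f(n+1)-f(n)]+f((n-1)^+)-f(n).$$

Consider an extra job at server $j$. In our units it costs $\Delta$ per unit time until it finishes, which happens at rate $\mu$. If the controller wants the server before then, one more job must stay in the queue. By Theorem 1, that costs about the current level. This suggests comparing $r_j$ with
$$\psi(n)=\sup_\theta\ \mathbb E_n\Big[\int_0^\theta\Delta e^{-\mu t}\,dt+e^{-\mu\theta}Y_\theta\Big],$$
where $\theta$ ranges over stopping times. By the standard theory of discounted optimal stopping,
$$\min\{\mu\psi-\Delta-A\psi,\ \psi-n\}=0. \tag{3}$$
Let $n_j^\star=\min\{n:\psi(n)=n\}$.

**Lemma 4.** *The index $n_j^\star$ is finite, and $\psi(n)=n$ exactly when $n\ge n_j^\star$. Moreover:*

(a) *$\psi\ge b/8$, and hence $n_j^\star\ge b/8$.*

(b) *$0\le\psi(n)-\psi(n-1)\le\min(1,\,n/n_j^\star)$ for $n\ge1$.*

(c) *If $T$ is an independent exponential time of rate $\mu$, then $\mathbb P_0(Y_T=i)\le\mu b$ for every $i$.*

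**Example 1 (Computing the index).** Let $G$ solve $AG=\mu G$ with $G(0)=1$. Started from $0$, the hitting time of $n$ has Laplace transform $1/G(n)$ at $\mu$. Thus $n_j^\star$ maximizes $(n-\Delta/\mu)/G(n)$.

Two approximations give a sense of scale, although we do not use them below. If $\Delta\gg\sqrt\mu$, then $n_j^\star\approx\Delta/\mu$. If $\Delta\ll\sqrt\mu\ll1$, then $G(n)\approx\cosh(n\sqrt\mu)$ and $n_j^\star\approx1.2/\sqrt\mu$.

**Theorem 2.** *For every state $z$ of level $n$ in which $j$ is idle, $r_j(z)\ge\psi(n)-K$ and*
$$\big|\,d_j(z)-(\psi(n)-n)\,\big|\ \le\ \eta:=CK^2\log^2K .$$

The approximation depends on the state only through its level. The other servers can therefore change the advantage of keeping $j$ idle by at most $2\eta$, whatever their speeds.

## 5. Threshold structure.

Theorem 2 alone does not give a threshold policy, because $d_j$ could vanish and become positive again within the error $\eta$. To exclude this, we return to the exact inequality in Lemma 2(d).

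At the relevant levels, a server much faster than $j$ is refilled as soon as it finishes. Its completions act just like a decrease in the queue. The remaining servers have total rate $O(\mu_jK\log^2K)$, and each completion among them perturbs $d_j$ by at most $2\eta$. These perturbations are outweighed by the term $\mu_jr_j$, which is at least of order $\mu_jb_j$.

**Lemma 5.** *There is an absolute constant $C_1$ with the following property. Suppose that $b=b_j\ge C_1K^3\log^4K$, and that $j$ is the fastest server outside $S$. Let $u(n)$ be the value of $d_j$ at the state with level $n$ and busy set $S$. Then:*

(a) *$u(n)>0$ for $|S|\le n\le b/16$.*

(b) *For $n\ge b/16$ we have $u(n-1)\ge u(n)$. If in addition $u(n)>0$, then*
$$u(n-1)-u(n)\ \ge\ \lambda\,[u(n)-u(n+1)]+\mu_jb/20 .$$

Our main result follows.

**Theorem 3.** *There is an absolute constant $C$ such that the following holds for every $K\ge2$, all rates, and every $\lambda<1$. Let $j$ be the fastest server outside $S$. If the optimal policy $\pi^\star$ assigns a job at $(q,S)$, then it assigns a job at $(q+1,S)$, provided that at least one of these conditions holds:*

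(i) *$q\ge CK^3\log^5K$;*

(ii) *$\mu_j\le1/(CK^6\log^8K)$, or more generally $b_j\ge C_1K^3\log^4K$;*

(iii) *$\mu_j=\mu_1$.*

**Corollary 1.** *Suppose that each server either has rate $\mu_1$ or has rate at most $\mu_1/(CK^6\log^8K)$. Then a threshold policy is optimal at every stable arrival rate.*

Under condition (ii), let $q_j(S)$ be the least queue length at which $\pi^\star$ assigns a job when the busy set is $S$. Weber's example shows that optimal thresholds can depend on $S$. For slow servers this dependence is of lower order.

**Theorem 4.** *Under condition (ii),*
$$|q_j(S)-n_j^\star|\ \le\ CK\log K\,\sqrt{n_j^\star}\,.$$

The index $n_j^\star$ depends only on $\lambda$, $\mu_j$ and the total capacity. For fixed $K$, we get $q_j(S)/n_j^\star\to1$ as $\mu_j\to0$, uniformly in $S$, the load and the other rates.

## 6. Concluding remarks.

We have shown that the threshold conjecture can fail only at queue lengths below a polynomial in the number of servers, and only for servers with at least an inverse-polynomial share of the capacity. The proof uses no convexity or supermodularity of the value function.

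The remaining range seems to need a different argument. There, the effect of the other servers on $d_j$ may be comparable with $r_j$ itself, so a bound on its size may not suffice. We have not optimized the powers of $K$ or computed the constants. Two further questions are whether the thresholds lie within a distance of $n_j^\star$ that depends only on $K$, and whether the results extend to discounted costs.

---

# Technical Appendix

We regard a function of the level as a function of the state. Let $\iota=1-\mu(S)$ be the idle capacity. At a state of level $n\ge1$,
$$Lf=Af(n)+\iota\,[f(n)-f(n-1)], \tag{4}$$
and $Lf=Af(0)$ at the empty state. Each level contains finitely many states, and a sequence of assignments has length at most $K$.

## PROOFS FROM SECTION 2

### Proof of Lemma 1.

Let $V_\alpha$ be the minimal expected cost at discount rate $\alpha>0$. Its optimality equation says that $n-\alpha V_\alpha+LV_\alpha\ge0$, that no assignment decreases $V_\alpha$, and that one of these inequalities is an equality at each state. We first make three comparisons. In each, the two systems share their arrivals and their Poisson service clocks, except where stated.

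*Removing a job.* A system with one job fewer can copy an optimal policy for the larger system by carrying a fictitious job at no cost. So removing a job does not increase $V_\alpha$.

If the fictitious job starts in the queue, keep it last in line. It then survives at least until the queue of the larger system empties, and at that time the level is at most $K$. The level is bounded below by the free walk that rises at rate $\lambda$ and falls at rate $1$. Let $\tau$ be the time that this walk takes to reach a value at most $K$ from $n(z)+1$. Then
$$V_\alpha(z+e_0)-V_\alpha(z)\ge\mathbb E\int_0^\tau e^{-\alpha t}dt,\qquad \mathbb E\tau=(n(z)+1-K)^+/\Delta. \tag{5}$$

*A faster server.* Let $j<k$ be idle in $z$. The system started at $z+e_j$ copies an optimal policy for $z+e_k$. Couple the two extra jobs so that the one at $j$ finishes no later than the one at $k$. If the second system assigns a job to $j$, the first assigns one to $k$, and their states coincide. If an extra job finishes before that, the states either coincide or the first system has one job fewer. Hence $V_\alpha(z+e_j)\le V_\alpha(z+e_k)$.

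*A fastest server.* Let $j$ be idle with $\mu_j=\mu_1$. The system started at $z+e_j$ copies an optimal policy for $z+e_0$ until one of three events occurs:

- The second system assigns a job to $j$. The states then coincide.
- The job at $j$ finishes. The first comparison then applies.
- The second system assigns its last waiting job to another server. The second comparison then applies; it uses only the order of the rates.

Hence $V_\alpha(z+e_j)\le V_\alpha(z+e_0)$.

Now let $o$ be the empty state. A non-idling policy is positive recurrent, and its expected cost until it reaches $o$ from $x$ is $O(1+n(x)^2)$. It follows that $\alpha V_\alpha(o)$ is bounded as $\alpha\downarrow0$, and that
$$0\le V_\alpha(x)-V_\alpha(o)=O(1+n(x)^2)$$
uniformly in $\alpha$. The implied constant here may depend on the rates.

Along a subsequence, $\alpha V_\alpha(o)\to g$ and $\Delta\,(V_\alpha-V_\alpha(o))\to v$ pointwise. The optimality equation involves finitely many terms at each state, so it passes to the limit. The three comparisons give (a), (b) and (c).

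Under a policy as in the statement, $v(X_t)+\Delta\int_0^t(n(X_s)-g)\,ds$ is a martingale. Since $v\ge0$, the average cost is at most $g$. By the Abelian inequality, every policy has upper average cost at least $\lim\alpha V_\alpha=g$, the limit being along the subsequence. ∎

### Proof of Lemma 2.

Direct subtraction gives
$$Q(z+e_0)-Q(z)=\Delta+Lp(z),$$
$$Q(z+e_k)-Q(z)=\Delta+Lr_k(z)-\mu_kr_k(z),$$
$$Q(z+e_k)-Q(z+e_0)=Ld_k(z)-\mu_kr_k(z).$$
The claims about waiting states follow, because $Q\ge0$ everywhere and $Q=0$ at waiting states.

Each of $p$, $r_k$ and $d_k$ is a difference of $v$ at two states. An assignment to $l$ preserves $v$ at the state where it is tight, and does not decrease $v$ at the other state. This gives the remaining inequalities. Finally, if the assignment to $l$ is tight at $z$, then $v(z)=v(z^l)$ and $z+e_l=z^l+e_0$. So $r_l(z)=p(z^l)$. ∎

## PROOFS FROM SECTION 3

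### Proof of Lemma 3.

Fix $k$, and write $\mu=\mu_k$ and $b=b_k$. Let $D(n)$ be the maximum of $d_k$ over the states of level $n$ in which $k$ is idle.

**Step 1: A recursion for $D$.** Let $n\ge K$ and $D(n)>0$, and let $z$ attain the maximum. The queue of $z$ is nonempty, and the assignment to $k$ is not tight at $z+e_0$. If another assignment is tight there, Lemma 2(d) gives a maximizer with one more busy server. So we may assume that $z+e_0$ is waiting.

By Lemma 1(a), $r_k=d_k+p\ge D(n)+n+1-K$ at $z$. Lemma 2(d) then gives
$$\lambda[D(n+1)-D(n)]+\mu(S)[D(n-1)-D(n)]\ \ge\ \mu\,[D(n)+n+1-K].$$
If $D(n)\ge D(n-1)$, this forces $D(n+1)\ge(1+\mu)D(n)$. Repeating the argument would make $D$ grow exponentially, which is impossible because $v$ grows at most quadratically. Hence $D$ is nonincreasing for $n\ge K-1$. Since $\mu(S)\le1$, we obtain
$$D(n-1)-D(n)\ \ge\ \lambda[D(n)-D(n+1)]+\mu\,[D(n)+n+1-K] \tag{6}$$
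whenever $n\ge K$ and $D(n)>0$. Each such step decreases $D$ by at least $\mu$. So $m_k=K+N$ is finite, and $D>0$ on $\{K,\dots,K+N-1\}$.

**Step 2: $U$ is finite.** Above level $\max_km_k$, tight assignments lead from every state to the state in which all servers are busy. So $v$ depends only on the level there. Write $p_n$ for $p$ at level $n$. For large $n$, the equation $Q=0$ at the all-busy state reads
$$\Delta(n-g)+\lambda p_n-p_{n-1}=0 .$$
Its solutions are $p_n=n+c+c'\lambda^{-n}$, and polynomial growth forces $c'=0$.

**Step 3: An upper bound on $D$.** Let $M$ be the maximum of $r_k$ over levels at most $m_k+1$. Starting from a maximizer, make tight assignments. By Lemma 2(b), we remain at a maximizer until one of two cases occurs.

- The assignment to $k$ is tight. Then $M$ is a value of $p$, so $M\le m_k+1+U$.
- We reach a waiting state with $k$ idle. Its level is at most $m_k$ by (2), so $Lr_k\le0$ there. Lemma 2(a) gives $M\le\Delta/\mu\le b$.

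Since $p\ge0$, we have $D(n)\le M\le\max(b,\,m_k+1+U)$ for $n\le m_k+1$.

**Step 4: A lower bound on $D$.** We may assume $N\ge b$, since otherwise there is nothing to prove. Put $f_i=D(K+N-i)+N/2$. Then $f_1\ge f_0=N/2$, and (6) gives
$$f_{i+1}-f_i\ge\lambda(f_i-f_{i-1})+\mu f_i\qquad(1\le i<\lceil N/2\rceil).$$

Let $\rho=1+1/b$ and $H_i=(\rho^i+\rho^{1-i})/(1+\rho)$. Then $H_0=H_1=1$, and
$$H_{i+1}-2H_i+H_{i-1}\le H_i/b^2,\qquad H_i-H_{i-1}\le H_i/b .$$
By (1), it follows that
$$H_{i+1}-H_i-\lambda(H_i-H_{i-1})\le(1+\Delta b)H_i/b^2\le\mu H_i .$$
By induction, $f_i-(N/2)H_i$ is nonnegative and nondecreasing for $i\le\lceil N/2\rceil$.

We have $H_i\ge\rho^i/3$ and $\rho^b\ge2$. Taking $i=\lceil N/2\rceil$ and using Step 3,
$$\frac N6\,2^{N/(2b)}\le M+\frac N2\le N(2U+3).$$
Thus $2^{N/(2b)}\le30U$, which says that $N\le\Lambda b$. ∎

### Proof of Theorem 1.

It suffices to prove that $\sqrt U<24K\Lambda=48K\log_2(30U)$, since this implies $U\le CK^2\log^2K$. Suppose instead that
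$$\sqrt U\ge24K\Lambda. \tag{7}$$
Then $U>K$, so $U=\max_z[p(z)-n(z)]$.

Let $J=\{k:\mu_k\le4/U\}$. Since $\mu_1\ge1/K$, server $1$ is not in $J$. For $k\in J$ we have $b_k\ge\sqrt U/2\ge K$, and so $m_k\le2\Lambda b_k$.

**Step 1: A concave correction.** Define
$$a(n)=3\sum_{k\in J}\mu_k\sum_{i=0}^{m_k-n-1}\lambda^i,\qquad \varphi(n)=\sum_{i=0}^{n-1}a(i),$$
where empty sums are zero. For $n\ge1$,
$$a(n-1)-\lambda a(n)=3\sum_{k\in J}\mu_k\mathbf 1\{n\le m_k\}. \tag{8}$$
By (1) and (7),
$$a(n)\le3\sum_{k\in J}\mu_k\min(m_k,1/\Delta)\le12\Lambda\sum_{k\in J}\sqrt{\mu_k}\le\frac{24K\Lambda}{\sqrt U}\le1,$$
$$\varphi(n)\le3\sum_{k\in J}\mu_km_k\min(m_k,1/\Delta)\le48K\Lambda^2\le U/2 .$$

Let $U'$ be the maximum of $p-n-\varphi$. It is attained because this function is constant at high levels, and $U'\ge U/2$. Put $\Phi(n)=n+\varphi(n)+U'$, so that $p\le\Phi$.

Choose a state $z$ of least level with $p(z)=\Phi(n(z))$. By Lemma 2(b), we may take $z$ to be waiting.

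**Step 2: Every server idle in $z$ belongs to $J$.** Let $k$ be idle in $z$, and let $w=\sup(r_k-\Phi)$. Since $r_k(z)\ge p(z)$, we have $w\ge0$. The supremum is attained, because $r_k=p\le\Phi$ at levels $m_k$ and above.

We claim that it is attained at a waiting state $y$ in which $k$ is idle. If $w=0$, take $y=z$. If $w>0$, start from any maximizer and make tight assignments. By Lemma 2(b), none of them is to $k$, since that would give $r_k\le\Phi$, and each of them leads to another maximizer.

At $y$ we have $Lr_k\le L\Phi\le2\lambda$, since the increments of $\Phi$ lie in $[1,2]$. Lemma 2(a) now gives
$$\mu_kU/2\le\mu_kr_k(y)\le\Delta+2\lambda\le2 .$$
So $k\in J$.

**Step 3: A contradiction.** By Step 2, server $1$ is busy in $z$, so $n=n(z)\ge1$. Since the level of $z$ is least, $Lp(z)<L\Phi(z)$. By Lemma 2(a),
$$0<\Delta+L\Phi(z)=\iota\,[1+a(n-1)]-[a(n-1)-\lambda a(n)].$$
The first term is at most $2\iota$. Every idle server $k$ lies in $J$ and has $n\le m_k$ by (2). So (8) shows that the last bracket is at least $3\iota$. This is a contradiction.

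The remaining assertions follow from Lemmas 1(a) and 3. ∎

## PROOFS FROM SECTION 4

### Proof of Lemma 4.

Two copies of $Y$ with common clocks, started at $n-1$ and $n$, remain ordered and within distance $1$. Hence $s(n):=\psi(n)-\psi(n-1)$ lies in $[0,1]$. Thus $\widehat D(n):=\psi(n)-n$ is nonnegative and nonincreasing, and its zero set is $\{n\ge n_j^\star\}$.

*Proof of (c).* Let $T$ be exponential with rate $\nu$, and let $\gamma=\mathbb P_0(Y_T=0)$. The variable $Y_T$ has the law of the maximum of the free walk up to time $T$. That walk rises by unit steps, so $Y_T$ is geometric and $\gamma$ is its largest atom. Its mean is $(1-\gamma)/\gamma$. The drift of $Y$ is $-\Delta+\mathbf 1\{Y=0\}$, so the mean also equals $(\gamma-\Delta)/\nu$. Therefore
$$\gamma(\gamma-\Delta)=\nu(1-\gamma). \tag{9}$$
With $\nu=\mu$, this gives $\gamma\le\Delta+\sqrt\mu=\mu b$.

*Proof of (a).* By (3), $(2\mu-A)\psi\ge\Delta+\mu n$. Taking $\nu=2\mu$ above,
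$$\psi(0)\ge\mathbb E_0\int_0^\infty e^{-2\mu t}(\Delta+\mu Y_t)\,dt=\frac{\Delta}{2\mu}+\frac{\gamma-\Delta}{4\mu}=\frac{\Delta+\gamma}{4\mu}.$$
If $\gamma\le1/2$, then (9) gives $\gamma^2\ge\mu$. In either case $\gamma\ge\sqrt\mu/2$, so $\psi(0)\ge b/8$. Since $\psi$ is nondecreasing, (a) follows.

For $1\le n<n_j^\star$, equation (3) reads
$$\widehat D(n-1)-\widehat D(n)=\lambda\,[\widehat D(n)-\widehat D(n+1)]+\mu\psi(n). \tag{10}$$
The right side is at least $\mu b/8$, so $n_j^\star$ is finite.

*Proof of (b).* Put $s(0)=0$. For $0\le n<n_j^\star$, equation (3) gives $\lambda s(n+1)-s(n)=\mu\psi(n)-\Delta$. Taking differences,
$$\lambda[s(n+1)-s(n)]=s(n)-s(n-1)+\mu s(n)\qquad(1\le n<n_j^\star).$$
Since $s(1)\ge s(0)$ and $\lambda<1$, induction shows that the increments of $s$ are nonnegative and nondecreasing on $\{0,\dots,n_j^\star\}$. So $s$ is convex there, with $s(0)=0$ and $s(n_j^\star)\le1$. Hence $s(n)\le n/n_j^\star$. For larger $n$ this bound follows from $s\le1$. ∎

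### Proof of Theorem 2.

**Lower bound on $r_j$.** At high levels, $r_j=p$ and $\psi=n$, so $r_j-\psi$ is constant there. It therefore attains its minimum at some state $z$. Suppose that the minimum is less than $-K$.

Since $r_j\ge p\ge n+1-K$, we have $\psi(n)>n$ at $z$. Hence $\mu\psi=\Delta+A\psi$ at that level. By Lemma 2(c), we may assume that $z+e_j$ is waiting. Using that lemma, the minimality of $z$, and (4) with $\psi$ nondecreasing,
$$\mu r_j(z)\ge\Delta+Lr_j(z)\ge\Delta+L\psi(z)\ge\Delta+A\psi(n)=\mu\psi(n).$$
This contradicts $r_j(z)<\psi(n)-K$. So $r_j\ge\psi-K$.

**Upper bound on $r_j$.** Define
$$f(n)=\sum_{k=1}^K\frac{\mu_km_k}{n_j^\star}\mathbf 1\{n\le m_k\},\qquad \chi(n)=\mathbb E_n\int_0^\infty e^{-\mu t}f(Y_t)\,dt .$$
Then $\mu\chi-A\chi=f$. The function $\chi$ is nonnegative, and it is nonincreasing because $f$ is. So $L\chi\le A\chi$ by (4).

At a waiting state of level $n$, every idle server $k$ has $n\le m_k$. By (4) and Lemma 4(b), $L\psi\le A\psi+f$ at such a state. Together with (3), this gives
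$$\Delta+L(\psi+\chi)\le\mu(\psi+\chi)\qquad\text{at every waiting state.} \tag{11}$$

Suppose that $w=\sup(r_j-\psi-\chi)>U$. We have $p\le n+U\le\psi+\chi+U$ everywhere, and $r_j=p$ at high levels. So the supremum is attained. By Lemma 2(b), the assignment to $j$ is not tight at a maximizer, and any other tight assignment leads to a maximizer. Thus some maximizer is waiting and has $j$ idle. There, Lemma 2(a) and (11) give
$$\mu(\psi+\chi+w)\le\Delta+Lr_j\le\Delta+L(\psi+\chi)\le\mu(\psi+\chi),$$
which is false. Hence $r_j\le\psi+\chi(0)+U$.

**The size of $\chi$.** By Lemma 4(a) and (c), and since $\mu b\ge\Delta$,
$$\chi(0)=\sum_k\frac{\mu_km_k}{\mu\,n_j^\star}\,\mathbb P_0(Y_T\le m_k)\le\frac8{\mu b}\sum_k\mu_km_k\min\{1,(m_k+1)\mu b\}\le16\sum_k\mu_km_k\min(m_k,1/\Delta).$$
By Lemma 3, $m_k\le2\max(K,\Lambda b_k)$. So (1) bounds the $k$th summand by $4K^2\mu_k+16\Lambda^2$. Thus $\chi(0)\le64K^2+256K\Lambda^2$.

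Finally, $d_j=r_j-p$ and $n+1-K\le p\le n+U$. It follows that
$$-K-U\ \le\ d_j-(\psi-n)\ \le\ \chi(0)+U+K,$$
and Theorem 1 completes the proof. ∎

## PROOFS FROM SECTION 5

### Proof of Lemma 5.

Write $\mu=\mu_j$. By Theorems 1 and 2, we can choose $C_1$ so that
$$K\le b/40,\qquad 2048\,K\Lambda^2\eta\le b/20. \tag{12}$$
In particular, $\eta<b/16$.

*Proof of (a).* For $n\le b/16$, Theorem 2 and Lemma 4(a) give $u(n)\ge b/8-b/16-\eta>0$.

*Proof of (b).* Let $n\ge b/16$ with $u(n)>0$, and let $z$ be the state with level $n$ and busy set $S$. Its queue is nonempty, since $n>K$. The assignment to $j$ is not tight at $z+e_0$, and $j$ is the fastest idle server. So $z+e_0$ is waiting, by Lemma 1(b). Lemma 2(d) and the bound $r_j\ge\psi-K$ give
$$\lambda[u(n+1)-u(n)]+\sum_{l\in S}\mu_l\,[d_j(z-e_l)-u(n)]\ \ge\ \mu(b/8-K)\ \ge\ \mu b/10. \tag{13}$$
We divide the servers $l\in S$ into two groups.

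*Servers with $m_l<n$.* The state $z-e_l+e_0$ has level $n>m_l$, so the assignment to $l$ is tight there. Applying Lemma 2(d) to $z-e_l$ gives
$$d_j(z-e_l)\le d_j(z-e_0)=u(n-1).$$

*Servers with $m_l\ge n$.* The states $z-e_l$ and $z-e_0$ have the same level. Theorem 2 therefore gives
$$d_j(z-e_l)\le u(n-1)+2\eta .$$
For such a server, $K+\Lambda b_l\ge b/16$, so $b_l\ge b/(32\Lambda)$. If $\mu_l\ge\mu$, then $b_l\le b\sqrt{\mu/\mu_l}$. In all cases, therefore, $\mu_l\le1024\Lambda^2\mu$. The total rate of this group is at most $1024K\Lambda^2\mu$.

Substituting into (13) and using (12),
$$\mu(S)\,[u(n-1)-u(n)]\ \ge\ \lambda\,[u(n)-u(n+1)]+\mu b/20. \tag{14}$$

We now argue by downward induction, starting at high levels where $u=0$. Suppose that $u(n)\ge u(n+1)$ and $n\ge b/16$. If $u(n)=0$, then $u(n-1)\ge u(n)$ trivially. If $u(n)>0$, the right side of (14) is positive. Then $u(n-1)>u(n)$, and since $\mu(S)\le1$, (14) implies the stated inequality. ∎

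### Proof of Theorem 3 and Corollary 1.

For $q\ge1$, the policy $\pi^\star$ assigns a job at $(q,S)$ exactly when $u(q-1+|S|)=0$, with $u$ defined as in Lemma 5.

Under (iii), $u\equiv0$ by Lemma 1(c).

Under (ii), $b_j\ge\mu_j^{-1/2}$ shows that the first condition implies the second when $C\ge C_1^2$. So Lemma 5 applies. By part (a), every zero of $u$ lies above $b_j/16$. By part (b), $u$ is nonincreasing there. Hence $u(n)=0$ implies $u(n+1)=0$.

Under (i), we may assume that (ii) fails, so that $b_j<C_1K^3\log^4K$. Theorem 1 then gives $m_j\le CK^3\log^5K\le q$, provided that the constant in (i) is large enough. The state $(q+1,S)$ has level above $m_j$, so $\pi^\star$ assigns a job there.

Since $\mu_1\le1$, every server in Corollary 1 satisfies (ii) or (iii). ∎

### Proof of Theorem 4.

Write $\mu=\mu_j$ and $b=b_j$, and let $t$ be the least zero of $u$. Then $q_j(S)=t+1-|S|$.

We use the following observation. Suppose that a sequence $F\ge0$ satisfies
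$$F(n-1)-F(n)\ge\lambda[F(n)-F(n+1)]+\mu b/20\qquad(n_0<n\le n_0+h),$$
and that $F(n_0+h)\ge F(n_0+h+1)$. Iterating from the top and summing,
$$F(n_0)\ \ge\ \frac{\mu b}{20}\sum_{i=1}^h\frac{1-\lambda^i}{\Delta}\ \ge\ \frac{\mu b}{80}\,h\min(h,1/\Delta)\ \ge\ \frac1{80}\min(h^2/b,\ h). \tag{15}$$
Here we used $(1-\lambda^i)/\Delta\ge\frac12\min(i,1/\Delta)$, together with $\mu b^2\ge1$ and $\mu b\ge\Delta$.

If $t<n_j^\star$, then $u(t)=0$, and Theorem 2 gives $\widehat D(t)\le\eta$. By (10) and Lemma 4(a), we may apply (15) with $F=\widehat D$, $n_0=t$ and $h=n_j^\star-t-1$.

If $t>n_j^\star$, then $\widehat D(n_j^\star)=0$, and Theorem 2 gives $u(n_j^\star)\le\eta$. Since $n_j^\star\ge b/8$, Lemma 5(b) lets us apply (15) with $F=u$, $n_0=n_j^\star$ and $h=t-n_j^\star-1$.

In both cases $\min(h^2/b,h)\le80\eta$. Since $\eta\le b$, this gives $h\le80\sqrt{b\eta}$. Finally, $b\le8n_j^\star$ and $\eta=CK^2\log^2K$, so
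$$|q_j(S)-n_j^\star|\le K+1+80\sqrt{b\eta}\le CK\log K\,\sqrt{n_j^\star}.\qquad∎$$
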